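# Explicit integration of the generalized Kowalevski top on a five-dimensional invariant set

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Kowalevski top in a double force field, Kharlamov and Savushkin separated the variables on the 4-dimensional manifold of critical points contained in the level $(2G-p^2H)^2=r^4K$ of the first integrals. We integrate the equations on the entire level, which is 5-dimensional. The problem reduces to two independent pendulum equations and a linear system, and the phase variables are expressed through Weierstrass functions of time. The new solutions include motions doubly asymptotic to the known ones and a two-parameter family of regular tori with three independent frequencies. The separation extends to the Sokolov–Tsiganov top.

## 1. Introduction

The Kowalevski top [1] remains integrable in two constant fields [2,3], where it has three degrees of freedom. Its complex integral manifolds have been described by Prym varieties [3,4]. The explicit solutions of this irreducible problem known to us lie in the critical set of the integral map, so they have at most two frequencies.

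One critical manifold, $N^4$, was found by Kharlamov [5] and integrated in elliptic functions by Kharlamov and Savushkin [6,7]. Another one was separated in [8]. The phase topology is described in [9].

The manifold $N^4$ is the critical part of a level $F=0$ of a first integral. It was observed in [7] that this level also contains a 5-dimensional set of other trajectories. Here we find all of them explicitly (Theorem 1), describe their behaviour (Theorem 2), and extend the method to the top of Sokolov and Tsiganov (Theorem 3). For a single field, whole singular levels were studied by Appelrot [10] and, for a gyrostat, by Gashenenko (see [11, Sect. 2.2.3]). Levels with $F\ne0$ are not integrated here.

## 2. Equations of motion and the level $F=0$

With $I=\operatorname{diag}\{2,2,1\}$ and $M=I\omega$, the equations of the top are
$$
\dot M=M\times\omega+e_1\times\alpha+e_2\times\beta,\qquad \dot\alpha=\alpha\times\omega,\qquad \dot\beta=\beta\times\omega. \tag{1}
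$$
As in [6], we take $|\alpha|=a$, $|\beta|=b$, $\alpha\cdot\beta=0$ and $a>b>0$, and put $p^2=a^2+b^2$, $r^2=a^2-b^2$. In the complex variables of [5,6],
$$
w=\omega_1+i\omega_2,\quad x=(\alpha_1-\beta_2)+i(\alpha_2+\beta_1),\quad y=(\alpha_1+\beta_2)+i(\alpha_2-\beta_1),\quad z=\alpha_3+i\beta_3,
$$
the equations and the constraints read
$$
\begin{gathered}
2\dot w=-i(\omega_3w+z),\qquad 2\dot\omega_3=i(\bar y-y),\\
\dot x=i(zw-\omega_3x),\qquad \dot y=i(\bar zw-\omega_3y),\qquad 2\dot z=i(x\bar w-\bar yw),
\end{gathered}\tag{2}
$$
$$
z^2+x\bar y=r^2,\qquad |x|^2+|y|^2+2|z|^2=2p^2. \tag{3}
$$
The zeros of $x$ on any motion are isolated. Indeed, $x\equiv0$ would give $z=\pm r$ and $w\equiv0$, which contradicts the first equation in (2).

The first integrals [2,3], with constants $h,k,g$, are
$$
\begin{gathered}
H=|w|^2+\tfrac12\omega_3^2-\operatorname{Re}y,\qquad K=|Z|^2,\quad Z=w^2+x,\\
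G=\tfrac14\big[(M\cdot\alpha)^2+(M\cdot\beta)^2\big]+\tfrac12\omega_3\,M\cdot(\alpha\times\beta)-b^2\alpha_1-a^2\beta_2 .
\end{gathered}
$$
In the complex variables,
$$
2G-p^2H=\operatorname{Re}(\bar x\bar yw^2)-|zw|^2+2\omega_3\operatorname{Re}(\bar xzw)-\tfrac12|x|^2\omega_3^2+r^2\operatorname{Re}x. \tag{4}
$$
Eliminating $\bar y$ by (3) gives the identity of [7],
$$
2G-p^2H=r^2\operatorname{Re}(\bar xZ/x)-\tfrac12|x|^2D^2,\qquad D=\omega_3-2\operatorname{Re}(zw/x). \tag{5}
$$

Let $F=(2G-p^2H)^2-r^4K$. For $x\neq0$, the manifold $N^4\subset\{F=0\}$ is given by $D=0$ and $\operatorname{Im}(\bar xZ/x)=0$. Since $|\bar xZ/x|=\sqrt K$, identity (5) shows that all motions with $2G-p^2H=r^2\sqrt K$ belong to $N^4$. These are integrated in [6]. It remains to study the set
$$
Q^5:\qquad 2G-p^2H=-r^2\sqrt K,\qquad K>0. \tag{6}
$$
We write $\sqrt k=r^2\mu^2$ with $\mu>0$. The constant $m$ of [6] is then $-\mu^2$.

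## 3. New equations of motion

The formulas of this section hold wherever $xZ\neq0$, with no condition on $F$.

Introduce Cayley–Klein parameters $c_1,c_2$, $|c_1|^2+|c_2|^2=1$, by
$$
\alpha_1+i\alpha_2=a(c_1^2-c_2^2),\quad \beta_1+i\beta_2=-ib(c_1^2+c_2^2),\quad \frac{\alpha_3}{a}+i\frac{\beta_3}{b}=2c_1\bar c_2 .
$$
Put
$$
X_\pm=\sqrt{a+b}\,c_1\pm\sqrt{a-b}\,c_2,\qquad Y_\pm=(aX_\pm-bX_\mp)/r.
$$
Then
$$
x=X_+X_-,\qquad y=Y_+Y_-,\qquad X_\pm\bar Y_\pm=r\pm z, \tag{7}
$$
and the kinematic equations become
$$
2\dot X_\pm=-i(\omega_3X_\pm\pm w\bar Y_\mp),\qquad 2\dot Y_\pm=-i(\omega_3Y_\pm\pm w\bar X_\mp). \tag{8}
$$

Choose a root $\Omega=\sqrt Z$ and let $\Omega_\pm=\Omega\pm w$. By (2),
$$
2\dot\Omega=-i\omega_3\Omega,\qquad 2\dot\Omega_\pm=-i(\omega_3\Omega_\pm\pm z).
$$
Both $\Omega_+\Omega_-$ and $X_+X_-$ equal $x$. We can therefore define $\Theta=\theta+i\varphi$, with $\theta,\varphi$ real, and $U,V$ by
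$$
X_\pm=e^{\pm\Theta/2}\Omega_\pm,\qquad U_\pm=U\pm V=e^{\pm\Theta/2}\bar Y_\pm. \tag{9}
$$
Relations (7) turn into
$$
x=\Omega^2-w^2,\qquad \bar y=U^2-V^2,\qquad z=\Omega V+wU,\qquad r=\Omega U+wV. \tag{10}
$$
The last of these is the normalization of $c_1,c_2$. The definition of $Y_\pm$ gives $rU_\pm=ae^{\pm\theta}\bar\Omega_\pm-be^{\pm i\varphi}\bar\Omega_\mp$, that is,
$$
rU=C_-\bar\Omega+\bar S\bar w,\qquad rV=S\bar\Omega+C_+\bar w, \tag{11}
$$
where
$$
C_\pm=a\cosh\theta\pm b\cos\varphi,\qquad S=a\sinh\theta-ib\sin\varphi,\qquad C_+C_--|S|^2=r^2 .
$$
We also have
$$
C_+=|V|^2+|\Omega|^2,\qquad C_-=|U|^2+|w|^2,\qquad S=V\bar U-\Omega\bar w. \tag{12}
$$
To check this, substitute (11) in the right-hand sides. Each of them becomes the left-hand side multiplied by $(\Omega U+wV)/r=1$.

Differentiating (9) with the help of (8) and (10), we find
$$
\dot\Theta=\frac{2\dot X_+}{X_+}-\frac{2\dot\Omega_+}{\Omega_+}=\frac{i(z-wU_-)}{\Omega_+}=iV, \tag{13}
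$$
and $2\dot U_\pm=i[(\omega_3\pm V)U_\pm\pm\bar w\Omega_\mp]$. Hence
$$
2\dot V=i(\omega_3V+UV+\bar w\Omega),\qquad 2\dot U=i(\omega_3U+V^2-|w|^2).
$$
Let $B=\omega_3+U+\bar U$. In the first equation, use the expression for $S$ in (12). Add the second equation to its conjugate and to $2\dot\omega_3=i(\bar y-y)$, and use $\bar y=U^2-V^2$. The result is
$$
2\ddot\Theta=S+iB\dot\Theta,\qquad 2\dot B=i(U-\bar U)B. \tag{14}
$$
So the top contains two pendulums coupled by a gyroscopic term, and the vanishing of this term is an invariant relation.

By (10), $xU=r\Omega-zw$, so $B=D+2r\operatorname{Re}(\Omega/x)$. The opposite choice of the root gives $B^*=D-2r\operatorname{Re}(\Omega/x)$. Now (5) can be written as
$$
2G-p^2H+r^2\sqrt K=-\tfrac12|x|^2BB^*. \tag{15}
$$
By analyticity, on every motion in $Q^5$ we can choose the sign of $\Omega$ so that $B\equiv0$. The motion belongs to $N^4$ exactly when $B^*\equiv0$ as well.

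## 4. Separation of variables

For $B=0$, equations (14) separate:
$$
2\ddot\theta=a\sinh\theta,\qquad 2\ddot\varphi=-b\sin\varphi. \tag{16}
$$
Their integrals are $h_1=a\cosh\theta-\dot\theta^2$ and $h_2=\dot\varphi^2-b\cos\varphi$. From (10), (12) and $\omega_3=-U-\bar U$ we get $|\Omega|^2=C_+-|V|^2$ and $H=C_-+\operatorname{Re}V^2$. With (13), this means
$$
h_1-h_2=\sqrt k=r^2\mu^2,\qquad h_1+h_2=h. \tag{17}
$$

One variable remains, the argument of $\Omega$. Let $f\ne0$ solve $2\dot f=iUf$. Then $f/\bar f$ satisfies the same linear equation as $\Omega$, so we may arrange that $\Omega=r\mu f/\bar f$. Put $\xi_\pm=\bar f\Omega_\pm/(r\mu)$, so that $\xi_++\xi_-=2f$. By (10), $2\dot\Omega_\pm=i(\bar U\Omega_\pm+\Omega U_\mp)$. Together with (11), this gives the linear system
$$
2\dot\xi_\pm=ifU_\mp,\qquad fU_\pm=\mu\big(ae^{\pm\theta}\bar\xi_\pm-be^{\pm i\varphi}\bar\xi_\mp\big). \tag{18}
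$$

This system also separates. Denote $a_1=a$, $a_2=b$, $q_1=e^\theta$, $q_2=-e^{i\varphi}$, $P_j=\dot q_j/q_j$, and
$$
\Xi=\begin{pmatrix}\xi_+&i\bar\xi_+\\ i\bar\xi_-&\xi_-\end{pmatrix},\quad
A_j=\frac{\mu a_j}{2}\begin{pmatrix}0&q_j^{-1}\\ q_j&0\end{pmatrix},\quad
L_j=\begin{pmatrix}2\mu P_j&2\mu^2a_jq_j^{-1}-1\\ 2\mu^2a_jq_j-1&-2\mu P_j\end{pmatrix}.
$$
We call a matrix of the form $\Xi$ *admissible*. System (18) is
$$
\dot\Xi=A_1\Xi+\Xi A_2^T. \tag{19}
$$
In addition,
$$
L_1\Xi+\Xi L_2^T=0. \tag{20}
$$
Indeed, the diagonal entries of the left-hand side are $\pm2\mu\dot\Theta\xi_\pm+2i\mu fU_\mp-2i\bar f$. By (13), both equal $2i\bar f(\Omega U+wV-r)/r=0$. The off-diagonal entries are $i$ times the conjugates of the diagonal ones.

The phase variables are recovered rationally:
$$
\Omega=r\mu\,\frac{\xi_++\xi_-}{\bar\xi_++\bar\xi_-},\qquad w=r\mu\,\frac{\xi_+-\xi_-}{\bar\xi_++\bar\xi_-},\qquad \omega_3=-U-\bar U, \tag{21}
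$$
with $U,V$ taken from (11) and $x,y,z$ from (10). Real multiples of $\Xi$ give the same phase point.

Conversely, take a real solution of (16) with $h_1>h_2$, define $\mu$ by (17), and let $\Xi\neq0$ be an admissible solution of (19), (20). The difference of the diagonal entries in (20) gives
$$
\dot\Theta f=i\mu\big[S\bar f+\tfrac12C_+(\bar\xi_+-\bar\xi_-)\big].
$$
Since $C_+\geqslant a-b>0$, the matrix $\Xi$ is determined by $f$. In particular $f\ne0$, and (21) makes sense.

Now (20) says that $\dot\Theta=iV$ and $\Omega U+wV=r$. So (9) defines an orientation of the body, and we obtain a phase point with $B=0$. Further, (18) gives $(\xi_+\xi_-)^{\cdot}=i|f|^2/\mu\ne0$, so $x=r^2\mu^2\xi_+\xi_-/\bar f^2$ is not identically zero. Start a motion of the top from our phase point at an instant when $x\neq0$. By uniqueness for (16) and (19), it coincides with the constructed one.

## 5. Explicit solution

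Equations (16) read $\dot P_j=\frac14a_j(q_j-q_j^{-1})$, with $P_j^2=\frac12a_j(q_j+q_j^{-1})-h_j$. They imply the usual Lax equations of a pendulum, here at a fixed value of the spectral parameter:
$$
\dot L_j=[A_j,L_j],\qquad -\det L_j=1-4\mu^2h_j+4\mu^4a_j^2=\ell^2. \tag{22}
$$
By (17), the last quantity is the same for $j=1,2$. It equals the constant $\ell^2=2p^2m^2+2hm+1$ of [6], but it may now be negative. The Lax equations show that (19) preserves (20).

Suppose that $h_j\ne\pm a_j$. Then
$$
\frac{a_j}{8}\,q_j=\wp_j(\tau_j)+\frac{h_j}{12},\qquad \tau_j=t-t_j, \tag{23}
$$
where $t_j$ is a complex constant and $\wp_j$ has the invariants
$$
g_2=\frac{h_j^2}{12}-\frac{a_j^2}{16},\qquad g_3=\frac{h_j^3}{216}-\frac{a_j^2h_j}{192}.
$$
By (22), there is a point $d_j$ such that
$$
\wp_j(d_j)=\frac1{16\mu^2}-\frac{h_j}{12},\qquad \wp_j'(d_j)=-\frac{\ell}{32\mu^3}. \tag{24}
$$

The system $\dot\psi=A_j\psi$ preserves the eigenspaces of $L_j$. Let $\psi=(u,v)^T$ be a solution with eigenvalue $\ell$. Omitting the index $j$, we have $u/v=(2\mu P+\ell)/(2\mu^2aq-1)$, whence
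$$
\frac{\dot v}{v}=\frac{\mu aq}{2}\,\frac uv=\frac{\ell}{4\mu}+\frac12\,\frac{\wp'(\tau)-\wp'(d)}{\wp(\tau)-\wp(d)}=\frac{\ell}{4\mu}+\zeta(\tau+d)-\zeta(\tau)-\zeta(d).
$$
The solutions with eigenvalues $\pm\ell$ are therefore given by the functions which Hermite used for the Lamé equation [12]:
$$
\psi_j^\pm=\begin{pmatrix}2\dot v_j^\pm/(\mu a_jq_j)\\ v_j^\pm\end{pmatrix},\qquad
v_j^\pm=\frac{\sigma_j(\tau_j\pm d_j)}{\sigma_j(\tau_j)}\exp\Big[\pm\Big(\frac{\ell}{4\mu}-\zeta_j(d_j)\Big)t\Big]. \tag{25}
$$
For $\ell\neq0$, the general solution of (19), (20) is
$$
\Xi=c_+\Xi_++c_-\Xi_-,\qquad \Xi_\pm=\psi_1^\pm(\psi_2^\mp)^T. \tag{26}
$$

In every case $\Xi=\Psi_1C\Psi_2^T$, where $C$ is constant and $\Psi_j$ is a fundamental matrix of $\dot\psi=A_j\psi$. The special cases are as follows.

- If $\ell=0$, then $d_j$ is a half-period. Differentiate (25) with respect to $d_j$, with $h_j$ fixed and $\mu,\ell$ defined by (24). Since $\partial\mu/\partial d_j=0$ at a half-period, we obtain a second solution, with
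$$v=v_j^+\big[\zeta_j(\tau_j+d_j)+\big(\wp_j(d_j)-8\mu^2\wp_j''(d_j)\big)t\big].$$
- If $h_j=\pm a_j$, then $q_j$ is constant or rational in an exponential of $t$, and $\Psi_j$ is elementary.

The formulas were derived on an interval where $x\ne0$. They are meromorphic in $t$ if $\bar\xi_\pm$ are read from the off-diagonal entries of $\Xi$. The phase variables are analytic for all real $t$. Hence the formulas hold on the whole real axis, and their real singularities are removable. We have proved the following.

**Theorem 1.** *The motions in $Q^5$ are exactly those given by (21), (11), (10), where $\theta,\varphi$ is a real solution of (16) with $h_1>h_2$ and $\Xi\ne0$ is an admissible solution of (19), (20). Every pair $h_1>h_2\geqslant-b$ occurs. For $\ell\ne0$ and $h_j\neq\pm a_j$, the functions $q_j$ and $\Xi$ are given by (23)–(26). The other cases are given by the two items above. Together with [6], this integrates the whole level $F=0$.*

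## 6. Types of motions

For $h_j\ne\pm a_j$, let $T_j$ be the least positive period of $\wp_j$, and put
$$
\kappa_j=\frac{2d_j}{T_j}\,\zeta_j(T_j/2)-\zeta_j(d_j),\qquad \kappa=\kappa_1-\kappa_2 .
$$
The quasi-periodicity of $\sigma_j$ gives
$$
\Xi_\pm=e^{\pm\kappa t}\,\Pi_1^\pm(\tau_1)\,\Pi_2^\mp(\tau_2)^T, \tag{27}
$$
where the vectors $\Pi_j^\pm$ are $T_j$-periodic. By (17) and (22), the inequality $\ell^2<0$ defines the convex domain
$$
4(h_1-h_2)(a^2h_2-b^2h_1)>r^4,\qquad h_1>h_2. \tag{28}
$$
We shall also need two unit vectors fixed in space,
$$
n_\pm=(\alpha\times\beta\pm r\alpha)/a^2 .
$$

**Theorem 2.** *For motions in $Q^5$ the following statements hold.*

1. *A motion belongs to $N^4$ if and only if $\det\Xi=0$.*
2. *On a motion outside $N^4$ with $h_1\ne a$, the instants when the symmetry axis $e_3$ coincides with $n_+$ or $n_-$ form an arithmetic progression. If $h_1>a$, the step is $T_1$ and the direction is always the same. If $h_1<a$, the step is $T_1/2$ and the directions alternate. Conversely, every motion of the top with $e_3=n_\pm$ and $w\neq0$ at some instant lies in $Q^5$.*
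3. *Let $\ell^2>0$, $h_j\neq\pm a_j$ and $\operatorname{Re}\kappa\ne0$. Then every motion outside $N^4$ is doubly asymptotic to the two motions in $N^4$ given by $\Xi_+$ and $\Xi_-$. The distance to them is $O(e^{-2|t\operatorname{Re}\kappa|})$.*
4. *In the domain (28), the integral manifold consists of four regular three-dimensional Liouville tori. The frequencies are $2\pi/T_1$, $2\pi/T_2$ and $2\operatorname{Im}\kappa$. They are rationally independent for almost all $(h_1,h_2)$.*

*Proof.* 1. The matrices $A_j$ are traceless, so $\det\Xi=2\operatorname{Re}(\xi_+\xi_-)$ is constant. The claim follows from
$$
B-B^*=4r\operatorname{Re}\frac{\Omega}{x}=\frac{4|f|^2}{\mu}\operatorname{Re}\frac1{\xi_+\xi_-}.
$$

2. We have $|x|^2=p^2-|z|^2-2(\alpha\times\beta)_3$. With (3), this shows that $x=0$ exactly when $e_3=n_\pm$, and then $z=\pm r$. At such a point (4) gives $2G-p^2H=-r^2|w|^2=-r^2\sqrt K$. This proves the converse statement, which goes back to a remark in [7].

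Now let $\det\Xi\neq0$. Then $\xi_+\xi_-\ne0$, so $x\neq0$ as long as $q_1\ne0,\infty$. By (9), $|X_\pm|^2=q_1^{\pm1}|\Omega_\pm|^2$, and $\Omega_\pm$ are bounded. Hence $X_-=0$ and $z=r$ at the real poles of $q_1$, while $X_+=0$ and $z=-r$ at its real zeros.

If $h_1>a$, then $\theta$ keeps its sign, and $q_1$ has either one pole or one zero in each period. If $h_1<a$, then $q_1$ runs over $[0,\infty]$, and its poles and zeros alternate at intervals $T_1/2$.

3. Let $J$ be the matrix interchanging the two coordinates. Admissible matrices are the fixed points of the antilinear involution $\Xi^\dagger=i\bar\Xi J$. This involution preserves (19) and (20), because $A_1,L_1$ are real, $J\bar A_2J=A_2$ and $J\bar L_2J=L_2$.

For real $\ell$ it preserves the lines spanned by $\Xi_+$ and $\Xi_-$. We may thus take $\Xi_\pm$ admissible and $c_\pm$ real. The matrices $\Xi_\pm$ have rank one, so they give motions in $N^4$. For the other motions $c_+c_-\neq0$.

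Suppose, say, that $\operatorname{Re}\kappa>0$. Consider the instants $t=t_0+nT_1$, where $q_1(t_0)\ne0,\infty$. The vectors $\Pi_2^\pm$ are continuous and nonzero on the real axis. So (27) gives $\|\Xi_-\|/\|\Xi_+\|=O(e^{-2t\operatorname{Re}\kappa})$ at these instants as $n\to+\infty$.

Formulas (21) depend smoothly on the direction of $\Xi$. Hence the same estimate holds for the distance between the phase points defined by $\Xi$ and $\Xi_+$. The flow is uniformly Lipschitz on the compact energy level for times up to $T_1$, so the estimate extends to all $t>0$. The case $t\to-\infty$ is symmetric.

4. If $\ell^2<0$, then (22) gives $h_j>\frac1{4\mu^2}+\mu^2a_j^2\geqslant a_j$. The vectors $\overline{\psi_1^+}$ and $J\overline{\psi_2^+}$ are solutions with eigenvalue $-\ell$. Their Wronskians with $\psi_1^+$ and $\psi_2^+$, respectively, are nonzero constants. Therefore the Floquet multipliers $\exp[T_j(\kappa_j+\ell/4\mu)]$ have modulus one, and $\kappa$ is imaginary.

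The nonzero admissible solutions are
$$
\Xi=c\,\Xi_++(c\,\Xi_+)^\dagger,\qquad c\in\mathbb C\setminus\{0\},
$$
where the second term is proportional to $\Xi_-$. Thus $\det\Xi\ne0$ and $B^*\neq0$.

By (15), the differential of $2G-p^2H+r^2\sqrt K$ is then a nonzero multiple of $dB$. The functions $h_1,h_2$ are independent on $B=0$, since neither pendulum is at an equilibrium. So the integral map has rank three where $x\ne0$. By invariance it has rank three on the whole integral manifold.

Since $B^*\ne0$, the phase point determines the sign of $\Omega$. The signs of $\theta$ and $\dot\varphi$ are constant on each motion, which gives four possibilities. For each of them, (27) puts the phase points with $x\neq0$ in one-to-one correspondence with the angles
$$
\operatorname{Re}\tau_1 \bmod T_1,\qquad \operatorname{Re}\tau_2 \bmod T_2,\qquad \arg(ce^{\kappa t}) \bmod \pi ,
$$
one value of the first angle being omitted. These angles are linear in time, and the flow extends them across $x=0$. We obtain four tori with the stated frequencies.

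It remains to prove independence. Take a boundary point of (28) with $1/a<2\mu^2<1/b$. Near it use the parameters $\mu,\ell$, so that $h_j=(1-\ell^2)/4\mu^2+\mu^2a_j^2$. By (24), the functions $d_j$ and $\kappa_j$ are analytic in $\mu,\ell$.

At $\ell=0$, the roots of the cubic of $\wp_j$, increased by $h_j/12$, are $0$, $1/16\mu^2$ and $\mu^2a_j^2/4$. So $\wp_1(d_1)$ is the middle root and $\wp_2(d_2)$ is the largest one. In particular, $\wp_1''(d_1)<0<\wp_2''(d_2)$.

The number $\langle\wp_j\rangle=-2\zeta_j(T_j/2)/T_j$ is the mean of $\wp_j$ over its bounded real oscillation. It lies strictly between the two smaller roots. Consequently, at $\ell=0$,
$$
\frac{\partial\kappa_j}{\partial\ell}=-\frac{\wp_j(d_j)-\langle\wp_j\rangle}{32\mu^3\wp_j''(d_j)}
$$
is positive for $j=1$ and negative for $j=2$. Hence $\partial\kappa/\partial\ell>0$.

Suppose that $\lambda_1/T_1+\lambda_2/T_2+i\lambda_3\kappa\equiv0$ on an open subset of (28), with real constants $\lambda_j$. Continue this identity analytically to the chosen boundary point. The periods are even in $\ell$, so differentiation at $\ell=0$ gives $\lambda_3=0$. Each period
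$$
T_j=\int_0^{2\pi}\frac{ds}{\sqrt{h_j+a_j\cos s}}
$$
is a strictly decreasing function of $h_j$ alone, so $\lambda_1=\lambda_2=0$. Each resonance therefore defines a proper analytic subset, and their union has measure zero. ∎

The inequality $\partial\kappa/\partial\ell>0$ also shows that the hypothesis $\operatorname{Re}\kappa\neq0$ of statement 3 holds on a nonempty open set. Statement 3 agrees with the hyperbolic type of $N^4$ for $m<0$ established in [9].

The two limiting motions are related in a simple way. The ratio $X_+/X_-$ is a stereographic coordinate of the symmetry axis. By (7), the variables of [6] are
$$
s_1=a\cosh\ln|X_+/X_-|,\qquad s_2=b\cos\arg(X_+/X_-).
$$
On the motion given by $\Xi_\pm$ we have
$$
\frac{X_+}{X_-}=-\frac{4}{\mu^2ab}\,\frac{\dot v_1^\pm}{v_1^\pm}\,\frac{\dot v_2^\mp}{v_2^\mp}.
$$
By (25), $(\dot v_j^-/v_j^-)(\tau)=-(\dot v_j^+/v_j^+)(\tau-d_j)$. Thus, for the symmetry axis, the passage from $\Xi_+$ to $\Xi_-$ is the shift of arguments
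$$
(\tau_1,\tau_2)\mapsto(\tau_1-d_1,\ \tau_2+d_2).
$$

## 7. Extension to the Sokolov–Tsiganov top

The two-field system of [13] with zero gyrostatic momentum has the Hamiltonian
$$
H=|w|^2+\tfrac12w_3^2-\operatorname{Re}y+\varepsilon\big[2\operatorname{Im}(w\bar z)-w_3\operatorname{Im}y\big],
$$
where now $2w=M_1+iM_2$ and $w_3=M_3$. Its critical subsystems are described in [14]. We know of no separation of variables for the analogue of $N^4$ when $\varepsilon\neq0$.

The kinematic equations hold with $w,\omega_3$ replaced by $\hat w=w+i\varepsilon z$ and $w_3-\varepsilon\operatorname{Im}y$. The dynamic equations are
$$
\begin{aligned}
2\dot w&=-i(w_3w+z)+\varepsilon(x\bar w-\bar yw),\\
2\dot w_3&=i(\bar y-y)+4\varepsilon\operatorname{Re}(w\bar z)-2\varepsilon w_3\operatorname{Re}y .
\end{aligned}
$$
The function $Z=w^2+x-i\varepsilon(xw_3-2zw)-\varepsilon^2r^2$ satisfies $\dot Z=-iw_3Z$, and $K=|Z|^2$ is a first integral [14]. Put
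$$
\hat\Omega=\sqrt Z,\quad \Omega=\hat\Omega-i\varepsilon r,\quad U=\frac{r\Omega-zw}{x},\quad V=\frac{z\Omega-rw}{x},\quad B=w_3+U+\bar U.
$$
Then $\Omega^2-w^2=\nu x$, where $\nu=1-i\varepsilon(w_3+2U)$. Equivalently, $xU^2+2zwU-\bar yw^2=r^2\nu$. Differentiating $xU$ and using this identity, we get
$$
2\dot U=i(w_3U+U^2-\bar y-|w|^2)-2\varepsilon\big[U\operatorname{Re}y+\operatorname{Re}(w\bar z)\big].
$$
It follows that $2\dot B=[i(U-\bar U)-2\varepsilon\operatorname{Re}y]B$. So the hypersurface $B=0$ is invariant. It contains the part $\bar xZ/x<0$ of the analogue of $N^4$ found in [14].

On this hypersurface $\nu=1+2\varepsilon\operatorname{Im}U$ is real. Where $\nu x\neq0$, define $\Theta$ by $\sqrt\nu\,X_\pm=e^{\pm\Theta/2}\Omega_\pm$. Suppose that $\nu>0$; for $\nu<0$, replace $a,b$ by $-a,-b$ in $C_\pm$, $S$ and the formulas below. Then (11) is unchanged, and (10), (12) hold with their left-hand sides multiplied by $\nu$. These relations give
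$$
Uz-\bar yw=rV,\qquad \bar Uz-x\bar w=S\Omega+C_-w,\qquad \bar U\bar y+\bar wz=C_-U-SV.
$$
By the first two identities, the equations of motion become
$$
2\dot\Omega=i(U+\bar U)\hat\Omega,\qquad 2\dot w=i(\bar Uw-\hat\Omega V)-\varepsilon(S\Omega+C_-w). \tag{29}
$$
Hence $(\ln\Omega_+/\Omega_-)^{\cdot}=-i\hat\Omega z/x-\varepsilon S$. The kinematic equations give $(\ln X_+/X_-)^{\cdot}=-ir\hat w/x$. Subtracting, we obtain
$$
\dot\Theta=iV+\varepsilon S.
$$

Next, use $r\bar\Omega=C_+U-\bar SV$ to compute $|\hat\Omega|^2$. Use the third identity and $1+i\varepsilon w_3=\nu-2i\varepsilon\bar U$ to compute $H$. We find
$$
\sqrt K=C_+-|V|^2+2\varepsilon\operatorname{Im}(\bar SV)+\varepsilon^2r^2,\qquad H=C_-+\operatorname{Re}V^2+2\varepsilon\operatorname{Im}(SV).
$$
In other words, $\sqrt K=h_1-h_2+\varepsilon^2r^2$ and $H=h_1+h_2$, where
$$
h_1=a\cosh\theta+\varepsilon^2a^2\sinh^2\theta-\dot\theta^2,\qquad h_2=\dot\varphi^2-b\cos\varphi-\varepsilon^2b^2\sin^2\varphi. \tag{30}
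$$
Thus $h_1,h_2$ are constant, and $q_1,q_2$ are elliptic functions of time, possibly degenerate.

Finally, let $\sqrt K=r^2\mu^2>0$, $2\dot f=iUf$, $\hat\Omega=r\mu f/\bar f$ and $\xi_\pm=\bar f\Omega_\pm/(r\mu)$. From (29),
$$
2\dot\xi_\pm=ifU_\mp-\varepsilon(C_-\pm S)\xi_\pm .
$$
This is (19) with $A_j$ replaced by $A_j-\frac12\varepsilon a_j\operatorname{diag}(q_j,q_j^{-1})$. If $q_j$ is constant, the system $\dot\psi=A_j\psi$ is elementary. Otherwise put
$$
P_j=\dot q_j/q_j-\tfrac12\varepsilon a_j(q_j-q_j^{-1}),\qquad \delta=2(\mu^2-\varepsilon^2).
$$
Then (30) implies $\dot P_j=\frac14a_j(q_j-q_j^{-1})-\frac12\varepsilon a_j(q_j+q_j^{-1})P_j$. This yields $\dot L_j=[A_j,L_j]$ for the nonzero matrix
$$
L_j=\begin{pmatrix}2\mu P_j&\delta a_jq_j^{-1}-1+2\varepsilon P_j\\ \delta a_jq_j-1-2\varepsilon P_j&-2\mu P_j\end{pmatrix}.
$$
Its eigenvectors reduce $\dot\psi=A_j\psi$ to quadratures, as in Section 5.

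For $\mu\ne|\varepsilon|$, the relation $\xi_++\xi_-=2f-2i\varepsilon\bar f/\mu$ determines $f$. Then $\Omega,w,U,V,\nu$ and all phase variables follow rationally. This proves our last result.

**Theorem 3.** *For the Sokolov–Tsiganov top, the hypersurface $B=0$ is invariant. On each of its motions with $\nu x\not\equiv0$ and $\sqrt K\neq0,\ \varepsilon^2r^2$, the variables $\theta,\varphi$ satisfy the separated equations (30). The phase variables are rational in $q_1,q_2$ and in the solutions of two independent linear systems of order two, each integrable by quadratures.*
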